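# Time-preserving symmetries and the classification problem for quasilinear heat-conductivity equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the group classification of the equations $u_t=F(t,x,u,u_x)u_{xx}+G(t,x,u,u_x)$, due to Basarab-Horwath, Lahno and Zhdanov. An equation of this class that cannot be linearized has an invariance algebra of dimension at most five, and we derive all canonical forms in dimensions one to five. The proof rests on the ideal of symmetries that fix time. This ideal and the quotient by it each have dimension at most three, so no list of Lie algebras of higher dimension is needed. The proof also yields three corrections to the original tables.

## Introduction

Physical considerations seldom fix the coefficients of a diffusion model completely. Coefficients that give the model many symmetries are of special interest, because symmetries lead to reductions and exact solutions. Finding them is the problem of group classification. We study it for the class

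$$u_t=F(t,x,u,u_x)u_{xx}+G(t,x,u,u_x),\qquad F\ne0. \tag{1}$$

Lie treated the linear equations, and Ovsiannikov [12] began the nonlinear theory. The whole class was classified by Basarab-Horwath, Lahno and Zhdanov [1]; see also [2]. Their main result is that a nonlinear equation has at most five independent symmetries, together with lists of 2, 5, 34, 35 and 6 canonical forms in dimensions one to five. Their proof runs through the simple Lie algebras and the low-dimensional solvable ones, constructing realizations of each. It considers only finite-dimensional algebras, and many computations are reported without details. We know of no other proof of the full classification.

For general evolution equations of order $n$, Magadeev [3] proved in the complex analytic setting that a nonlinearizable equation has at most $n+5$ independent contact symmetries. For $n=2$ this bound is seven, and it is attained outside the class (1) [4].

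Our first aim is a short and complete proof of the classification, including finite-dimensionality. Our second is to correct the lists, which do not hold exactly as printed in [1]. One three-dimensional case is listed twice, one four-dimensional family lacks a parameter, and one five-dimensional equation is linearizable.

Several ideas are borrowed. Projecting symmetries to the time axis and sorting cases by invariant integers is an established technique [3, 5, 6, 7]. Detecting linearity through superposition symmetries goes back to Kumei and Bluman [8]. Case 1 of Theorem 2 adapts the classical bound on the Killing fields of a Finsler surface; see [9] for that geometry. The determining equations are those of [1], and we rederive them.

Section I describes the method and Section II collects the algebra. Section III states and proves the classification. Section IV compares it with [1].

## I. Description of the method

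Write $p=u_x$, $z=(x,u)$ and $D=\partial_x+p\partial_u$. An equation is *nonlinear* if no point transformation makes it linear on any open set.

Functions are real and smooth. As usual, statements are local and concern generic points: every open set of $(t,x,u,p)$-space contains an open subset on which they hold. We shrink domains without comment.

The dimension of a space of local symmetries is the largest number of its members whose jets of some order are independent at some point. If it is finite, such members span the others near that point, since differentiating a linear relation between jets shows that its coefficients are constant.

Every symmetry has the form $a(t)\partial_t+b\,\partial_x+c\,\partial_u$. Call it *vertical* if $a=0$, and call a plane $t=\text{const}$ a *slice*. Let $\mathfrak g$ be the maximal invariance algebra, $\mathfrak k$ its ideal of vertical fields, and $W\cong\mathfrak g/\mathfrak k$ the algebra of time parts $a\partial_t$. The numbers

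$$k=\dim\mathfrak k,\qquad r=\dim W$$

are invariants of the equation. The method has three steps.

1. Show that two independent collinear vertical symmetries force linearizability.
2. Prove that $k\le3$ and $r\le3$ for a nonlinear equation.
3. Put $\mathfrak k$ in normal form and find the fields that normalize it. This involves only $2\times2$ matrices and elementary differential equations.

## II. Lie-algebraic structures used in the classification

### II.1. Algebras of dimension at most three

We use four textbook facts [10, 11].

- **(A)** A Lie algebra of vector fields on a line of finite dimension $r$ has $r\le3$. Near a generic point it is $\langle\partial_t,\dots,t^{r-1}\partial_t\rangle$ in a suitable coordinate.
- **(B)** A real Lie algebra of dimension two is abelian or is $\mathfrak{aff}$, with $[e_1,e_2]=e_1$. One of dimension three is $so(3)$, is $sl(2,\mathbf R)$, or has a two-dimensional abelian ideal.
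- **(C)** The algebras $\mathfrak{aff}$, $so(3)$ and $sl(2,\mathbf R)$ have zero centre and only inner derivations. Hence each is a direct summand whenever it is an ideal. An extension of $sl(2,\mathbf R)$ by a one-dimensional ideal is a direct sum.
- **(D)** A transitive algebra of vector fields is determined locally by its isotropy subalgebra. Exponential coordinates give the identification, smoothly in parameters.

All lines in $so(3)$ are conjugate. Those in $sl(2,\mathbf R)$ form three classes, according to the sign of the Killing form. By (D), these algebras have four transitive realizations in the plane. Three are the Killing algebras $\mathfrak i$ of the metrics

$$\rho^{-2}(dx^2+\epsilon\,du^2),\qquad(\rho,\epsilon)=(\cosh u,1),\ (u,1),\ (u,-1).$$

For these put

$$K=\frac{\rho^2u_{xx}}{1+\epsilon p^2}+\epsilon\rho\rho',\qquad V=\rho\sqrt{|1+\epsilon p^2|}.$$

Up to sign, $u_t=K$ is motion by geodesic curvature and $u_t=V$ is motion with unit normal speed. Both are therefore invariant.

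The fourth realization is $\mathfrak i_0=\langle\partial_x,\ \Delta,\ x^2\partial_x+2xu\partial_u\rangle$, where $\Delta=x\partial_x+u\partial_u$. For it put $K=u^2u_{xx}-\frac12up^2$ and $V=u$. Invariance follows by substitution in (5) and (6) below.

### II.2. Linear vector fields

Identify a matrix $A$ with the field $(\alpha x+\beta u)\partial_x+(\gamma x+\delta u)\partial_u$. Put $\pi=\gamma+(\delta-\alpha)p-\beta p^2$ and

$$A\cdot F=\pi F_p-2(\alpha+\beta p)F,\qquad A\circ H=\pi H_p-(2\alpha-\delta+3\beta p)H. \tag{2}$$

In particular $\Delta\cdot F=-2F$ and $\Delta\circ H=-H$. Every non-scalar matrix is conjugate to a multiple of $J_m=J+m\Delta$, with $J$ of one of three types.

| type | $J$ | $\Phi_m$ | $\Psi_m$ | $\Psi_m$ when $J_m$ is singular |
|---|---|---|---|---|
| P | $u\partial_u$ | $\lvert p\rvert^{2m}$ | $\lvert p\rvert^{m+1}$ | $\Psi_0=p\ln\lvert p\rvert$, $\Psi_{-1}=\ln\lvert p\rvert$ |
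| E | $x\partial_u$ | $e^{2mp}$ | $e^{mp}$ | $\Psi_0=p^2$ |
| C | $x\partial_u-u\partial_x$ | $e^{2m\arctan p}/(1+p^2)$ | $\sqrt{1+p^2}\,e^{m\arctan p}$ | never singular |

Within each type,

$$J_s\cdot\Phi_m=2(m-s)\Phi_m,\qquad J_s\circ\Psi_n''=(n-s)\Psi_n''. \tag{3}$$

These are first-order linear equations, so they determine $\Phi_m$ and $\Psi_n''$ up to factors. The function $\Phi_m^{-1/2}$ is linear in $p$ exactly when $J_m$ is singular. In type P, the interchange $x\leftrightarrow u$ replaces $m$ by $-1-m$.

## III. Classification results

Subclasses of (1) treated before [1] include $u_t=(F(u)u_x)_x$ [12], $u_t=F(u_x)u_{xx}$ [13] and $F=1$ [14]. We use none of those results.

**Theorem 1.** *Let (1) be nonlinear, and let $\mathfrak g$ be its maximal invariance algebra near a generic point.*

*(a) $\dim\mathfrak g\le5$.*

*(b) If $\mathfrak g\ne0$, a point transformation brings the equation and $\mathfrak g$ to the form given in exactly one row of Tables 1–3.*

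*(c) Every equation in Tables 2 and 3 is nonlinear, and its listed algebra is maximal. In Table 1 the listed algebra is maximal for arbitrary functions: no field outside it is admitted for all choices of them.*

In the tables,

$$\mathfrak s(R,S)=\langle\partial_t,\ t\partial_t+R,\ t^2\partial_t+2tR+S\rangle.$$

An asterisk means that, when $\Psi$ has a singular index, the generators must be completed by time-dependent translations as in Lemma 2. In rows 13 and 14, either $\mu=0$ or $\lambda=\mu=1$.

**Table 1.** *Dimensions one, two and three.*

| | $(k,r)$ | $u_t=$ | algebra |
|---|---|---|---|
| 1 | (1,0) | $f(t,x,p)u_{xx}+g(t,x,p)$ | $\partial_u$ |
| 2 | (0,1) | $f(x,u,p)u_{xx}+g(x,u,p)$ | $\partial_t$ |
| 3 | (2,0) | $f(t,p)u_{xx}+g(t,p)$ | $\partial_x,\ \partial_u$ |
| 4 | (2,0) | $x^2f(t,p)u_{xx}+xg(t,p)$ | $\partial_u,\ \Delta$ |
| 5 | (1,1) | $f(x,p)u_{xx}+g(x,p)$ | $\partial_u,\ \partial_t$ |
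| 6 | (1,1) | $f(x,p)u_{xx}+g(x,p)+u$ | $e^t\partial_u,\ \partial_t$ |
| 7 | (0,2) | $e^x[f(u,p)u_{xx}+g(u,p)]$ | $\partial_t,\ t\partial_t-\partial_x$ |
| 8* | (3,0) | $\Phi_mu_{xx}+\psi(t)\Psi_m$, $J_m$ not nilpotent | $\partial_x,\ \partial_u,\ J_m$ |
| 9 | (3,0) | $\phi(t)u_{xx}+p^2$ | $\partial_x,\ \partial_u,\ x\partial_u-2t\partial_x$ |
| 10 | (3,0) | $K+\psi(t)V$, for the three metrics | $\mathfrak i$ |
| 11 | (2,1) | $f(p)u_{xx}+g(p)+\gamma x+\delta u-(\alpha x+\beta u)p$, with $A=0$, $\Delta$ or $J_m$ | $\partial_t$, translations $e^{tA}w$ ($w\in\mathbf R^2$) |
| 12 | (2,1) | $x^2f(p)u_{xx}+xg(p)$ | $\partial_u,\ \Delta,\ \partial_t$ |
| 13 | (1,2) | $e^{-x}f(\omega)u_{xx}+e^{(\lambda-1)x}g(\omega)+\mu x$, $\omega=e^{-\lambda x}p$ | $\partial_u,\ \partial_t,\ t\partial_t+\partial_x+(\lambda u+\mu t)\partial_u$ |
| 14 | (1,2) | $\lvert p\rvert^{-1/\lambda}[f(x)u_{xx}+g(x)p]+\mu\ln\lvert p\rvert$, $\lambda\ne0$ | $\partial_u,\ \partial_t,\ t\partial_t+(\lambda u+\mu t)\partial_u$ |
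| 15 | (1,2) | $e^p[f(x)u_{xx}+g(x)]$ | $\partial_u,\ \partial_t,\ t\partial_t-x\partial_u$ |
| 16 | (0,3) | $xf(\omega)u_{xx}-xp^2+g(\omega)/x$, $\omega=u-xp$ | $\mathfrak s(x\partial_x,x\partial_u)$ |
| 17 | (0,3) | $f(x)pu_{xx}+g(x)p^2-u^2$ | $\mathfrak s(-u\partial_u,\partial_u)$ |

**Table 2.** *Dimension four.*

| | $(k,r)$ | $u_t=$ | algebra |
|---|---|---|---|
| 18* | (3,1) | row 8 with $\psi=1$ | row 8, $\partial_t$ |
| 19* | (3,1) | row 8 with $\psi=\mu\lvert t\rvert^{-1/2}$, $\mu\ne0$ | row 8, $2t\partial_t+\Delta$ |
| 20 | (3,1) | row 9 with $\phi=e^{\nu t}$, $\lvert t\rvert^\nu$ or $e^{\nu\arctan t}$, $\nu\ne0$ | row 9, field (10) with $a=1$, $t$ or $1+t^2$ |
| 21 | (3,1) | row 10 with $\psi$ constant | $\mathfrak i,\ \partial_t$ |
| 22 | (2,2) | $f(p)u_{xx}$ | $\partial_x,\ \partial_u,\ \partial_t,\ 2t\partial_t+\Delta$ |
| 23* | (2,2) | $\Phi_mu_{xx}+\Psi_n$, of one type, $m\ne n$ | $\partial_x,\ \partial_u,\ \partial_t,\ 2(m-n)t\partial_t+J_{2m-n}$ |
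| 24* | (2,2) | $\lvert p-t\rvert^{2q-1}u_{xx}+\mu\Psi_{q-1}(p-t)$, type P | $\partial_x,\ \partial_u,\ \partial_t+x\partial_u,\ t\partial_t+J_q$ |
| 25 | (2,2) | $\lvert p\rvert^\nu(u_{xx}+\kappa p/x)$, $\nu\ne0,-2$, $\kappa\ne0$ | $\partial_u,\ \partial_t,\ \nu t\partial_t-u\partial_u,\ (\nu+2)t\partial_t+x\partial_x$ |
| 26 | (2,2) | $u^2u_{xx}+\kappa up^2$, $\kappa\ne-\frac12$ | $\partial_x,\ \Delta,\ \partial_t,\ 2t\partial_t-u\partial_u$ |
| 27 | (2,2) | $e^p(u_{xx}+\kappa/x)$, $\kappa\ne0$ | $\partial_u,\ \partial_t,\ t\partial_t-x\partial_u,\ 2t\partial_t+\Delta$ |
| 28 | (1,3) | row 16 with $f=\lambda\omega$, $g=\mu\omega^2$, $\lambda\ne0$ | row 16, $\Delta$ |
| 29 | (1,3) | $pu_{xx}+\mu p^2-u^2$ | row 17, $\partial_x$ |

Three further restrictions apply.

- Row 22: no linear change of $z$ turns $f$ into a multiple of some $\Phi_m$.
- Row 23, type P: $(m,n)\ne(0,1),(-1,-2)$.
- Row 24: $(q,\mu)\ne(\pm\frac12,0)$.

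**Table 3.** *Dimension five.*

| | $(k,r)$ | $u_t=$ | algebra |
|---|---|---|---|
| 30 | (3,2) | $\Phi_mu_{xx}$, $J_m$ invertible | $\partial_x,\ \partial_u,\ J_m,\ \partial_t,\ 2t\partial_t+\Delta$ |
| 31 | (3,2) | $u^2u_{xx}-\frac12up^2$ | $\mathfrak i_0,\ \partial_t,\ 2t\partial_t-u\partial_u$ |
| 32 | (2,3) | $u_{xx}+up$ | $\partial_x,\ t\partial_x-\partial_u,\ \mathfrak s(\frac12x\partial_x-\frac12u\partial_u,\,-x\partial_u)$ |

### III.1. Equivalence transformations and determining equations

**Lemma 1.** *The point transformations between equations (1) are the invertible maps*

$$\bar t=T(t),\qquad\bar x=X(t,x,u),\qquad\bar u=U(t,x,u). \tag{4}$$

*They preserve the class, with $\bar F=F(DX)^2/\dot T$. The symmetries of (1) are the fields $Q=a(t)\partial_t+Z$, $Z=b\partial_x+c\partial_u$, for which $\hat Q=Q+(Dc-pDb)\partial_p$ satisfies*

$$\hat QF=(2Db-\dot a)F, \tag{5}$$

$$\hat QG=(c_u-pb_u-\dot a)G+c_t-pb_t-(D^2c-pD^2b)F. \tag{6}$$

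**Proof.** The only characteristics of (1) are the curves $t=\text{const}$, and point transformations preserve characteristics. Hence $D\bar t=0$ for all $p$, which gives (4). The chain rule gives invariance of the class and the formula for $\bar F$.

The coefficients of $\partial_{u_t}$ and $\partial_{u_{xx}}$ in the prolongation of $Q$ are

$$c_t-pb_t+(c_u-pb_u-\dot a)u_t,\qquad D^2c-pD^2b+(c_u-pb_u-2Db)u_{xx}.$$

Substitute them in the invariance condition and split with respect to $u_{xx}$. ∎

By (4), a nonzero vertical field can be rectified to $\partial_u$, and a field with $a=1$ to $\partial_t$. A commuting non-collinear vertical pair can be rectified to $\partial_x,\partial_u$.

For a vector $v$ tangent to a slice, with $v_1>0$, put

$$L(t,z,v)=v_1\,|F(t,z,v_2/v_1)|^{-1/2}.$$

Transformations (4) multiply $L$ by $\pm|\dot T|^{1/2}$. Linearity of $L$ in $v$ is therefore an invariant property.

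**Lemma 2.** *Let $F,G$ depend only on $(t,p)$, and put $H=G_{pp}$. The symmetries normalizing $\langle\partial_x,\partial_u\rangle$ are the fields $a\partial_t+A+w_1(t)\partial_x+w_2(t)\partial_u$, where $A$ is a constant matrix and*

$$(aF)_t+A\cdot F=0,\qquad(aH)_t+A\circ H=0. \tag{7}$$

*Each solution $(a,A)$ determines $w$ up to constants, by quadrature of (6). The part of $G$ linear in $p$ can be changed at will by a shift $z\mapsto z+w(t)$.*

**Proof.** Normalizing the translations means that $Z$ has a constant Jacobian matrix. Then (7) consists of (5) and the second $p$-derivative of (6). The function $w$ enters (6) only through $\dot w_2-p\dot w_1$, which is an arbitrary linear function of $p$. The shift adds this same expression to $G$. ∎

**Lemma 3.** *Let $Q_1=\partial_t$ and $Q_2$ be symmetries with $a=1,t$ and $[Q_1,Q_2]=Q_1$. Then $Q_2=t\partial_t+R$, where $R\ne0$ is vertical and independent of $t$. If a symmetry $Q_3$ with $a=t^2$ completes them to $sl(2,\mathbf R)$, the algebra is $\mathfrak s(R,S)$ with $[R,S]=S\ne0$. It suffices to impose (5), (6) for $Q_3$ at $t=0$.*

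**Proof.** The commutation relations give the forms of $Q_2$ and $Q_3$. If $R=0$, then (5) gives $F=0$. The terms containing $t$ in the equations for $Q_3$ are $2t$ times the equations for $Q_2$. If $S=0$, the remaining part of (6) gives $R=0$. ∎

### III.2. Linearizable equations

If $a=\dot a=b=0$ on a slice, then on that slice (6) reads

$$cG_u+(c_x+pc_u)G_p=c_uG+c_t-pb_t-F(c_{xx}+2pc_{xu}+p^2c_{uu}). \tag{8}$$

**Lemma 4.** *Let $F=F(t,x)$. Consider the symmetries with $a=\dot a=b=0$ on a given slice, and suppose that one of them restricts there to $\partial_u$. Then on each line $x=\text{const}$ of the slice, all their restrictions $c\,\partial_u$ satisfy a common equation $c_{uu}=Bc_u$, with $B$ independent of $u$.*

**Proof.** Put $h=G_{pp}/(2F)$ and differentiate (8) twice in $p$:

$$ch_u+c_xh_p+c_u(ph)_p+c_{uu}=0.$$

Taking $c=1$ gives $h_u=0$. For fixed $x$, all triples $(c_x,c_u,c_{uu})$ therefore lie in the space of constants $(\xi,\eta,\zeta)$ satisfying $\xi h_p+\eta(ph)_p+\zeta=0$ identically in $p$.

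If $\eta=0$ implies $\zeta=0$ in this space, then $\zeta=B\eta$ throughout it. Otherwise $h_p$ is a nonzero constant, so $(ph)_p$ is not constant and $\eta$ always vanishes. Then $c_u=0$ on the line, and we take $B=0$. ∎

**Lemma 5.** *If $Z\ne0$ and $cZ$ are vertical symmetries and $c$ is not constant, the equation is linearizable.*

**Proof.** Suppose first that the two fields span a Lie algebra. It can be rectified to $\langle\partial_u,c(t,x)\partial_u\rangle$ or to $\langle\partial_u,u\partial_u\rangle$. In either case $F_u=G_u=0$.

In the first case $c_x\ne0$, since otherwise (8) gives $c_t=0$ as well. Then (5) gives $F_p=0$, and (8) gives $c_xG_p=c_t-Fc_{xx}$. In the second case $F_p=0$ and $G=pG_p$. Both equations are linear.

In general take $Z=\partial_u$. We may assume $c_u\ne0$. By (5), $F=F(t,x)$, so Lemma 4 gives $c_{uu}=B(t,x)c_u$. The fields

$$Y=[\partial_u,c\partial_u]=c_u\partial_u,\qquad[\partial_u,Y]=BY$$

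are commuting symmetries. If $B$ is not constant, they span a two-dimensional algebra. If $B$ is constant, then $\partial_u,Y$ span one, unless $c_u$ is constant, in which case $\partial_u,c\partial_u$ do. The first part now applies. ∎

**Lemma 6.** *Equation (1) is nonlinear in each of the following cases:*

*(i) $L$ is not linear in $v$;*

*(ii) $F_p=0$, and $F_u\ne0$ or $G_{ppp}\ne0$;*

*(iii) it is $u_t=u_{xx}+up$, or $u_t=\phi(t)u_{xx}+p^2$ with $\dot\phi\ne0$.*

**Proof.** A linear equation has linear $L$, which gives (i). By Lemma 1, a transformation between two equations with $F_p=0$ has $X_u=0$. It then preserves the conditions $F_u=0$ and $G_{ppp}=0$, which gives (ii).

Such a transformation also preserves the direction $\partial_u$. So, by superposition, a linearizable equation with $F_p=0$ has infinitely many independent symmetries $c\,\partial_u$.

For the first equation in (iii), (8) gives $c_{uu}=0$ and $c=-2c_{xu}$, so $c=0$. For the second it gives

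$$c_u=-\phi c_{uu},\qquad c_x=-\phi c_{xu},\qquad c_t=\phi c_{xx}.$$

The first two relations give $c=c_1(t,x)e^{-u/\phi}+c_0(t)$. The third gives $c_1\dot\phi=0$ and $\dot c_0=0$, so $c$ is constant. ∎

### III.3. Bounds on the ideal and the quotient

**Theorem 2.** *A nonlinear equation has $k\le3$ and $r\le3$.*

**Proof.** *Case 1: $L$ is not linear.* Let primes denote derivatives in $z$. Equation (5) says that

$$aL_t+L_zZ+L_vZ'v=\tfrac12\dot aL. \tag{9}$$

At a given point, let $\mathfrak a$ be the space of matrices $A$ with $L_vAv=0$ for all $v$. A nonzero singular $A\in\mathfrak a$ would make $L$ constant along its image, and hence linear. So for fixed $v$ the map $A\mapsto Av$ embeds $\mathfrak a$ in the line $\ker L_v$. Thus $\dim\mathfrak a\le1$.

Put $j=(a,\dot a,Z,Z')$. Differentiating (9) in a direction $w$ expresses $L_vZ''(w,v)$ linearly in $j$. This system determines $Z''$. Indeed, for a solution of the homogeneous system all the matrices $Z''(w,\cdot)$ lie in $\mathfrak a$, so one of them, with $w=w_0\ne0$, vanishes. By symmetry of $Z''$ they all annihilate $w_0$. Being singular, they all vanish.

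Hence $Z''$ is a linear function of $j$. By (6) so is $Z_t$, and by differentiation so is $Z'_t$. The $t$-derivative of (9) then gives $\ddot a$.

All first derivatives of $j$ are now linear in $j$, so a symmetry is determined by $j$ at one point. There $a,\dot a,Z$ determine $Z'$ modulo $\mathfrak a$. Therefore $k\le3$ and $\dim\mathfrak g\le5$, and (A) gives $r\le3$.

In the remaining cases $L$ is a one-form on each slice. Take as $x$ a first integral of its kernel. Then $F=F(t,x,u)$, and (5) gives $b_u=0$.

*Case 2: $F_u\ne0$.* Take $F$ as the new $u$. Now (5) gives $c=(2b_x-\dot a)u$, and (6) expresses

$$(2b_{xt}-\ddot a)u-b_tp-2b_{xxx}u^2$$

linearly in $j=(a,\dot a,b,b_x,b_{xx})$. Since $u,p,u^2$ are independent, $b_t$, $b_{xxx}$ and $2b_{xt}-\ddot a$ are linear in $j$. Differentiating $b_t$ in $x$ shows the same for $b_{xt}$, $b_{xxt}$ and $\ddot a$. We conclude as in Case 1.

*Case 3: $F_u=0$.* A change of $x$, and possibly of the sign of $t$, gives $F=1$. Then (5) gives $b=\frac12\dot ax+b_0(t)$.

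The vertical symmetries with $b=0$ form a subspace $\mathfrak k_0\supset[\mathfrak k,\mathfrak k]$. By Lemma 5, $\dim\mathfrak k_0\le1$. Suppose $k\ge3$. The centralizer of $\mathfrak k_0$ in $\mathfrak k$ has codimension at most one, so $\mathfrak k_0$ lies in a two-dimensional abelian subalgebra. This subalgebra is an ideal of $\mathfrak k$, and by Lemma 5 it can be rectified to $\langle\partial_x,\partial_u\rangle$, with $\mathfrak k_0\subset\langle\partial_u\rangle$.

By Lemma 2, each element of $\mathfrak k$ is determined modulo translations by its matrix. All brackets lie in $\langle\partial_u\rangle$, so these matrices commute and belong to the non-abelian algebra $\langle x\partial_u,u\partial_u\rangle$. They span at most a line, so $k=3$.

Return to the coordinates with $F=1$, and suppose that four elements of $W$ have nonzero Wronskian at $t_0$. Then $W$ has elements vanishing at $t_0$ to the exact orders $0,1,2,3$. The bracket of elements of orders $i\ne l$ has order $i+l-1$, so every order occurs.

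Let $\mathfrak h$ consist of the symmetries with $a(t_0)=\dot a(t_0)=0$. By the same rule, each term of the derived series of $\mathfrak h$ contains an element whose $a$ has finite order at $t_0$.

On the slice $t=t_0$, elements of $\mathfrak h$ have constant $b$, so elements of $[\mathfrak h,\mathfrak h]$ have $b=0$. If one of the latter is nonzero on the slice, rectify it by a change of $u$ and apply Lemma 4. On each line, the solutions of $c_{uu}=Bc_u$ form a two-dimensional Lie algebra. Hence the third derived algebra of $\mathfrak h$ vanishes on the slice.

But (5) and (6) express $\dot a$ and $Z_t$ linearly in $a$, $Z$ and the $z$-derivatives of $Z$. Differentiating repeatedly in $t$ shows that a symmetry vanishing on a slice vanishes there to infinite order. This is a contradiction. All the Wronskians therefore vanish, and $r\le3$. ∎

From now on the equation is nonlinear. By Lemma 5, $\mathfrak k$ is transitive on slices whenever $k\ge2$.

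### III.4. Equations with three vertical symmetries

**Solvable $\mathfrak k$.** By (B), we can rectify an abelian ideal of $\mathfrak k$ to $\langle\partial_x,\partial_u\rangle$. By Lemma 2, the third generator has a matrix $A\ne0$ with $A\cdot F=A\circ H=0$. Since $F\ne0$, this matrix is not scalar. So we may take $A=J_m$, and (3) gives

$$u_t=\phi(t)\Phi_mu_{xx}+\psi(t)\Psi_m.$$

*Suppose $J_m$ is not nilpotent.* The translations are exactly the ad-nilpotent elements of $\mathfrak k$, so $\mathfrak g$ normalizes them. The matrix of any symmetry normalizes $\mathbf RJ_m$, and therefore commutes with $J_m$. Modulo $J_m$ it equals $s\Delta$.

Change $t$ to make $\phi=1$, which gives row 8. Then (7) becomes

$$\dot a=2s,\qquad a\dot\psi=-s\psi.$$

If $\psi=0$, then $r=2$ and we obtain row 30; a singular $J_m$ would give a linearizable equation. If $\psi\ne0$, then $r\le1$, with equality exactly when $\psi$ is constant or $\psi=\mu|t-t_0|^{-1/2}$.

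The scaling $(t,z)\mapsto(\tau t,\sigma z)$ multiplies $\phi$ by $\sigma^2/\tau$ and $\psi$ by $\sigma/\tau$. Together with a shift of $t$, it gives rows 18 and 19.

*Suppose $J_m$ is nilpotent.* Here $\psi\ne0$ by nonlinearity, and a change of $t$ gives row 9. Also $\dot\phi\ne0$, since otherwise $e^{u/\phi}$ satisfies a linear equation.

Every symmetry normalizes the centre $\langle\partial_u\rangle$ of $\mathfrak k$. So $b_u=0$ and $c_u=\nu$ is constant. Equations (5) and (6) become

$$a\dot\phi=\nu\phi,\qquad2b_x=\dot a+\nu,\qquad2c_x=-b_t,\qquad c_t=\phi c_{xx}.$$

They give $\dddot a=0$ and, modulo $\mathfrak k$,

$$Q=a\partial_t+\tfrac12(\dot a+\nu)x\partial_x+\Big(\nu u-\tfrac18\ddot ax^2-\tfrac14\!\int\!\phi\ddot a\,dt\Big)\partial_u. \tag{10}$$

Thus $r\le1$, with equality exactly when $\phi/\dot\phi$ is a polynomial of degree at most two. The maps sending $(t,x,u)$ to

$$\Big(\tau t+t_0,\ \sigma x,\ \frac{\sigma^2u}{\tau}\Big),\qquad\Big(-\frac1t,\ \frac xt,\ u+\frac{x^2}{4t}+\int\frac{\phi\,dt}{2t}\Big)$$

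preserve row 9. They multiply $\phi$ by $\sigma^2/\tau$ and by $1$, respectively, and generate all projective changes of $t$. So $a$ can be made a multiple of $1$, $t$ or $1+t^2$, which gives row 20.

**Simple $\mathfrak k$.** Along a generic curve transverse to the slices, the isotropy lines belong to one conjugacy class. Move each point of the curve within its slice so that this line becomes constant. By (D), $\mathfrak k$ becomes $\mathfrak i$ or $\mathfrak i_0$, with coefficients independent of $t$.

The isotropy moves a generic direction, so $\mathfrak k$ is transitive in $(x,u,p)$. Hence (5) and (6) determine $F,G$ from their values at one point of each slice, and

$$u_t=\phi(t)K+\psi(t)V.$$

By (C), the remaining symmetries may be taken to be $a\partial_t+Y$, with $Y$ vertical and commuting with $\mathfrak k$. The value of $Y$ at each point is fixed by the isotropy.

For $\mathfrak i$ this forces $Y=0$. Normalize $\phi=1$. Then (5) and (6) give $\dot a=0$ and $a\dot\psi=0$, and we obtain rows 10 and 21.

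For $\mathfrak i_0$ it forces $Y=y(t)u\partial_u$. A change $u\mapsto\sigma(t)u$ removes $\psi$, and a change of $t$ gives $\phi=1$. Then (5) and (6) give $2y=-\dot a$ and $\dot y=0$, and we obtain row 31.

In every case $k=3$ implies $r\le2$. With Theorem 2, this proves Theorem 1(a). By Lemma 6, the equations in rows 18–21, 30 and 31 are nonlinear, so the algebras just computed are maximal.

### III.5. Equations with two vertical symmetries

Normalize $W$ by (A), and let $Q_i\in\mathfrak g$ have $a=t^{i-1}$.

**Abelian $\mathfrak k$.** For $r=0$ we obtain row 3.

For $r=1$, rectify $\mathfrak k$ on one slice and transport the coordinates by the flow of $Q_1$. Then $Q_1=\partial_t$, and $\mathfrak k$ consists of the translations $e^{tA}w$, where $A$ is the matrix of $\operatorname{ad}Q_1$. Equations (5) and (6) give row 11. Scaling $t$ and changing $z$ linearly normalizes $A$.

For $r\ge2$, take $\mathfrak k=\langle\partial_x,\partial_u\rangle$ and let $A_i$ be the matrix of $Q_i$. As vector fields, $[A_1,A_2]=A_1$, so $A_1$ is nilpotent.

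*Suppose $A_1=0$.* Then $F,H$ are independent of $t$, and (7) reads

$$A_2\cdot F=-F,\qquad A_2\circ H=-H.$$

If $A_2$ is scalar, then $A_2=\frac12\Delta$ and $H=0$, which is row 22. Otherwise $A_2=\nu J_s$. By (3), $F=\lambda\Phi_m$ and $H=\mu\Psi_n''$, where $2\nu(s-m)=\nu(s-n)=1$. In particular $m\ne n$. If $\mu=0$, then $J_m$ is a third vertical symmetry. If $\mu\ne0$, scaling gives row 23.

*Suppose $A_1\ne0$.* Take $A_1=x\partial_u$, so that $F,H$ are functions of $p-t$. The commutation relation gives $A_2=J_q+\gamma x\partial_u$, of type P, and the shear $u\mapsto u+\gamma x$ removes $\gamma$. Now (7) gives

$$F=\lambda|p-t|^{2q-1},\qquad H=\mu|p-t|^{q-2}.$$

A scaling $(\tau t,\sigma x,\tau\sigma u)$ makes $\lambda=1$, which is row 24.

*Suppose also that $r=3$.* The matrices $A_i$ represent $sl(2,\mathbf R)$. If $A_1=0$, they all vanish, and (7) gives $F=0$. So we are in row 24, with $\operatorname{tr}A_2=0$, that is, $q=-\frac12$.

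The relation $[A_2,A_3]=A_3$ gives $A_3=\beta u\partial_x$. For $Q_3$, the first equation in (7) gives $\beta=-1$. The second then reads $\frac12(p-t)H=0$, so $\mu=0$. The change $u\mapsto u-tx$ followed by $x\leftrightarrow u$ gives the Burgers equation, row 32. It is nonlinear by Lemma 6, and its algebra is maximal by Theorem 1(a).

*Nonlinearity in rows 22–24.* Lemma 6(i) applies except in the following cases.

- In row 22, linear $L$ is excluded by the restriction on $f$.
- In row 23 with singular $J_m$, we may take $F=1$. Lemma 6(ii) applies unless $\Psi_n$ is quadratic. The exception is $u_t=u_{xx}+p^2$, which is linearizable and is excluded.
- In row 24 with $q=\pm\frac12$, we have $F=1$, either directly or after the change just used. Lemma 6(ii) applies when $\mu\ne0$. For $\mu=0$ we obtain the excluded heat and Burgers equations.

*Maximality in rows 22–24.* A larger algebra would have $(k,r)=(2,3)$ or $(3,2)$. The first possibility has just been settled. In the second, $\mathfrak k$ contains an abelian plane, so the equation belongs to row 30. There the translations form the only abelian plane in $\mathfrak k$, all the matrices commute, $H=0$ and $F=\Phi_m$. This fits only the excluded members of row 22.

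**Non-abelian $\mathfrak k$.** By (C), choose the $Q_i$ in the centralizer of $\mathfrak k$. Choose a curve transverse to the slices, tangent to $Q_1$ if $r\ge1$. Exponential coordinates based on this curve give $\mathfrak k=\langle\partial_u,\Delta\rangle$ and $Q_1=\partial_t$. For $r=0,1$ we obtain rows 4 and 12.

For $r\ge2$, Lemma 3 applies with $R,S\in\langle x\partial_x,x\partial_u\rangle$. A change $u\mapsto\sigma u+\tau x$ gives $R=\nu^{-1}x\partial_x$ or $R=-x\partial_u$. After scaling $t$, equations (5) and (6) yield, respectively,

$$u_t=|p|^\nu(x^2u_{xx}+\beta xp),\qquad u_t=e^p(x^2u_{xx}+\beta x).$$

If $r=3$, then $[R,S]=S$ forces $\nu=1$ and $S\in\langle x\partial_u\rangle$. Equation (5) for $Q_3$ then gives $F_p=0$, which is false. So $r=2$.

In the first equation, put $\bar x=|x|^{\nu/(\nu+2)}$ if $\nu\ne-2$, and interchange $x,u$ if $\nu=-2$. In the second, put $\bar u=u+2x\ln|x|-2x$. After scaling $t$, we obtain the forms in rows 25, 26 and 27. They are nonlinear by Lemma 6. It remains to decide when they have $k=3$.

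In rows 25 and 27, $F=\Phi_m$ with $J_m$ invertible. By Case 1 of Theorem 2, the vertical solutions of (5) on each slice are exactly $\langle\partial_x,\partial_u,J_m\rangle$, and $\mathfrak k$ embeds in this space. If $k=3$, then $[\mathfrak k,\mathfrak k]$ contains a translation $w(t)$ with $w_1\ne0$. Equation (6) gives $w_1G_x=\dot w_2-p\dot w_1$. Hence $G_{xx}=0$ and $\kappa=0$, which is row 30.

In row 26, (5) gives $Z=b(t,x)\partial_x+b_xu\partial_u$ for a vertical symmetry. Then (6) gives

$$b_t=b_{xxx}=(2\kappa+1)b_{xx}=0.$$

So $k=3$ only for $\kappa=-\frac12$, which is row 31.

### III.6. Equations with at most one vertical symmetry

**The case $r\le1$.** Rectifying a single field gives rows 1 and 2. If $k=r=1$, take $Q_1=\partial_t$ and $\mathfrak k=\langle e^{\lambda t}\partial_u\rangle$, and scale $t$ so that $\lambda=0$ or $1$. This gives rows 5 and 6.

**The case $r=2$.** If $k=0$, use Lemma 3 and rectify $R$ to $-\partial_x$. This gives row 7.

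If $k=1$, then $Q_1\equiv[Q_1,Q_2]$ modulo $\mathfrak k$, so $Q_1$ commutes with $\mathfrak k$. Take $\mathfrak k=\langle\partial_u\rangle$ and $Q_1=\partial_t$. The commutation relations give

$$Q_2=t\partial_t+b(x)\partial_x+(\lambda u+\mu t+c(x))\partial_u.$$

The change $u\mapsto u+\sigma t$ adds $\sigma(1-\lambda)$ to $\mu$. So $\mu=0$, or $\lambda=\mu=1$ after scaling $u$. There are three possibilities.

- If $b\ne0$, change $x$ and add a function of $x$ to $u$, making $b=1$ and $c=0$.
- If $b=0$ and $\lambda\ne0$, add $c/\lambda$ to $u$, making $c=0$.
- If $b=\lambda=0$, then (5) gives $c'\ne0$. Take $-c$ as the new $x$.

Equations (5) and (6) now read $\hat Q_2F=(2b'-1)F$ and $\hat Q_2G=(\lambda-1)G+\mu$, with $b'=0$. Their solutions are rows 13, 14 and 15.

**The case $r=3$.** By (C) and Lemma 3, $\mathfrak g=\mathfrak s(R,S)\oplus\mathfrak k$. A generator of $\mathfrak k$, if present, is independent of $t$ and commutes with $R,S$.

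If $R,S$ are not collinear, (D) gives $R=x\partial_x$ and $S=x\partial_u$. The determining equations are

$$xF_x-pF_p=F,\quad xF_u+F_p=0,\quad xG_x-pG_p=-G,\quad xG_u+G_p=-2xp.$$

Their solution is row 16. A generator of $\mathfrak k$ lies in $\langle\partial_u,\Delta\rangle$, so after shifting $u$ it is $\partial_u$ or $\Delta$. The field $\partial_u$ makes $f,g$ constant, and then $e^{-u/f}$ satisfies a linear equation. The field $\Delta$ gives $\omega f'=f$ and $\omega g'=2g$, which is row 28.

If $R,S$ are collinear, take $S=\partial_u$ and $R=-u\partial_u$. The determining equations are

$$F_u=0,\quad pF_p=F,\quad G_u=-2u,\quad uG_u+pG_p=2G.$$

Their solution is row 17. A generator of $\mathfrak k$ has the form $b(x)\partial_x$. Rectifying it makes $f,g$ constant, and scaling $x$ gives row 29.

In rows 28 and 29, $L$ is not linear. These equations are therefore nonlinear and are not equivalent to the Burgers equation, the only nonlinear equation with $r=3$ and $k\ge2$. Their algebras are maximal.

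### III.7. Completion of the proof of Theorem 1

The pair $(k,r)$ and the isomorphism class of $\mathfrak k$ separate all rows, except within the following groups.

- Rows 5 and 6 differ in whether $\mathfrak g$ is abelian.
- Rows 13–15 differ in $\lambda$, the weight of $Q_2$ on $\mathfrak k$, or in whether $\mathfrak g$ is transitive.
- Rows 16 and 17 differ in whether the $sl(2,\mathbf R)$ factor is transitive, and so do rows 28 and 29.
- Rows 18 and 19 differ in whether the matrices of $\mathfrak g$ span one dimension or two.
- In rows 22, 23 and 24 these matrices are, respectively, scalar, commuting but not all scalar, and non-commuting.
- In row 26, $L$ is linear. In rows 25 and 27 it is not, and the generator of $\mathfrak a$ is diagonalizable only in row 25.

This proves (b). The Jordan types of the matrices and the three classes of metrics are also invariant, so they subdivide the rows into inequivalent families.

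Part (c) has been proved for Tables 2 and 3. For rows 8–10, Section III.4 gives the exact conditions under which the algebra grows.

Every other row of Table 1 contains nonlinear equations, by Lemma 6. The fields admitted by the whole row therefore form a subalgebra of the algebra of a nonlinear equation. In deriving the canonical forms we used maximality only to discard cases, so the same derivations give all equations admitting such a subalgebra. In dimension $d\le3$ these equations involve two arbitrary functions of $4-d$ variables. In higher dimension they involve at most one function of one variable. Hence no larger algebra is admitted by the whole row. ∎

## IV. Some conclusions

Theorem 1 confirms the bound of five stated in [1]. For analytic equations the bound holds on any connected domain, since restricting symmetries to an open subset is injective.

The tables of [1] subdivide our rows, mainly by the isomorphism class of the algebra. In the labels of its preprint version, the three- and four-dimensional cases correspond as follows.

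| rows | entries of [1] |
|---|---|
| 8, 9 | $A^6_{3.2}$, $A^2_{3.3}$, $A^4_{3.i}$ $(i=4,6,7)$, $A^2_{3.8}$, $A^2_{3.9}$ |
| 10, 16, 17 | five of the six semi-simple cases |
| 11 | $A^1_{3.1}$, $A^4_{3.2}$, $A^1_{3.3}$, $A^3_{3.i}$ $(4\le i\le7)$, $A^1_{3.8}$, $A^1_{3.9}$ |
| 12 | $A^3_{3.2}$, $A^5_{3.2}$ |
| 13–15 | $A^1_{3.i}$, $A^2_{3.i}$ $(i=2,4,5,6,7)$ |
| 18 | $A^4_{3.i}\oplus\langle\partial_t\rangle$ $(i=4,6,7)$, $A^2_{3.i}\oplus\langle\partial_t\rangle$ $(i=8,9)$, $A^2_{4.3}$ |
| 19 | $2A^3_{2.2}$, $2A^4_{2.2}$, $A^3_{4.8}$, $A^1_{4.10}$ |
| 20 | $A^2_{4.7}$, $A^4_{4.8}$, $A^1_{4.9}$ |
| 21, 28, 29 | the five non-solvable four-dimensional cases |
| 22 | $A^2_{4.5}$ |
| 23 | $A^2_{3.i}\oplus\langle\partial_x\rangle$ $(i=4,6,7)$, $A^2_{4.2}$, $A^1_{4.i}$ $(2\le i\le6)$ |
| 24 | $A^1_{4.7}$, $A^1_{4.8}$ (two entries), $A^2_{4.8}$ |
| 25–27 | $2A^1_{2.2}$ (two entries), $2A^2_{2.2}$ |

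With that subdivision, the counts are as follows.

1. **Dimensions one and two.** There are two and five families, as stated in [1].

2. **Dimension three.** There are 32 families of maximal algebras, against the 34 listed. The change $\bar t=\ln|t|$, $\bar x=t/x$ takes $A^3_{3.2}$ to $A^5_{3.2}$. The sixth semi-simple case is $\mathfrak i_0$, which always extends to dimension five, as [1] itself observes.

3. **Dimension four.** There are 35 families, but $2A^3_{2.2}$ needs an additional parameter. As printed, it gives row 19 of type P only with $\mu^2=1/(2|m+1|)$, whereas $|\mu|$ is essential. Indeed, for fixed $m\ne-\frac12$, an equivalence normalizes the translations and $\mathbf RJ_m$, so it acts on $z$ by a diagonal matrix and a shift. Up to symmetries and reflections, that matrix is $\sigma\Delta$. Keeping $\phi=1$ forces $\dot T=\sigma^2$, which leaves $|\mu|$ unchanged.

4. **Dimension five.** There are five families, against the six listed: the three types of row 30, and rows 31 and 32. The remaining entry, $A^1_5$, is $u_t=u_x^{-2}u_{xx}+u_x^{-1}$. Interchanging $x$ and $u$ gives $u_t=u_{xx}-u_x^2$, and then $e^{-u}$ satisfies the heat equation. Its invariance algebra is therefore infinite-dimensional.
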